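# Random electrical networks on regular graphs: arbitrary resistance laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of a $d$-regular graph are given independent resistances with a common law on $[0,\infty]$. We show that the effective resistance between the ends of a typical edge is $1+o(1)$ times the sum of the resistances of two independent Poisson branching trees. The error is uniform over all graphs and all laws. If the mean number of conducting edges at a vertex is $1+\varepsilon$, the result holds conditionally on the resistance being finite as soon as $\varepsilon^3d\to\infty$, and this condition is sharp. Grimmett and Kesten obtained the tree limit for the complete graph, a fixed law of the finite resistances, and a mean degree converging to a constant greater than one.

## 1. Introduction

Let $G$ be a finite simple $d$-regular graph and $\mu$ a probability measure on $[0,\infty]$. The edges $f$ of $G$ receive independent resistances $r_f$ with law $\mu$, and $f$ is *conducting* if $r_f<\infty$. We pick an edge $uv$ uniformly at random and write $R$ for the effective resistance between $u$ and $v$. When $G$ is complete, $R$ has the law of the resistance between any two given vertices. Put
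$$\nu=d\cdot\mu|_{[0,\infty)},\qquad \gamma=\nu[0,\infty),\qquad \varepsilon=\min\{\gamma-1,1\}.\tag{1.1}$$

Let $T$ be a Galton–Watson tree with Poisson($\gamma$) offspring, whose edges have independent resistances with law $\nu/\gamma$. Write $R(T)$ for the resistance from its root to infinity, and $R',R''$ for independent copies of $R(T)$. Then $R(T)$ is finite with probability $\theta$, the survival probability, and $\varepsilon/2\le\theta\le2\varepsilon$ when $\gamma>1$.

Grimmett and Kesten (1984, 2001) took $G$ complete and $\nu/\gamma=F$ fixed, and found three regimes.

- If $\lim\gamma\le1$, then $\mathbb P(R=\infty)\to1$.
- If $\lim\gamma\in(1,\infty)$, then $R$ converges in law to $R'+R''$, taken at the limiting value of $\gamma$. This is their Theorem 3.
- If $\gamma\to\infty$, then $\gamma R\to2(\int x^{-1}dF)^{-1}$ in probability.

These results do not give the size of a finite $R$ when $\gamma\downarrow1$, nor its order when the last integral diverges. They also do not allow $F$ to vary. We show that the tree formula holds in all these cases, and on every regular graph.

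For $x,y\in[0,\infty]$ write $x\approx_\delta y$ if $e^{-\delta}x\le y\le e^\delta x$.

**Theorem 1.** *For every $\delta>0$ there is a $K$, depending only on $\delta$, such that whenever $\gamma>1$ and $\varepsilon^3d\ge K$, one can couple $R$ with $(R',R'')$ so that*
$$\mathbb P(R\not\approx_\delta R'+R'')\le\delta\varepsilon^2.\tag{1.2}$$

Thus, as $\varepsilon^3d\to\infty$, we have $\mathbb P(R<\infty)\sim\theta^2$. Moreover $R/(R'+R'')\to1$ in probability conditionally on $R<\infty$ (with $0/0=1$). Without the conditioning, no hypothesis on $\gamma$ is needed.

**Corollary 1.** *For every $\delta>0$ and all $d\ge d_0(\delta)$, every $G$ and every $\mu$ admit a coupling with $\mathbb P(R\not\approx_\delta R'+R'')\le\delta$.*

The range in Theorem 1 cannot be enlarged to any part of the critical window.

**Theorem 2.** *Let $G$ be complete, let conducting edges have resistance $1$, and let $\varepsilon^3d$ converge to a limit in $(0,\infty)$. There is a $\delta>0$ such that, for all large $d$, no coupling satisfies (1.2).*

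Theorem 1 also yields new limit laws. In the next statement $G$ is any sequence of regular graphs with $d\to\infty$, and primes denote independent copies.

**Theorem 3.** *(a) Let $\nu/\gamma=F$ be fixed, with mean $\bar r\in(0,\infty)$. Suppose $\varepsilon\to0$ and $\varepsilon^3d\to\infty$. Conditionally on $R<\infty$, the variable $\varepsilon R/\bar r$ converges in law to $Y'+Y''$. Here $Y$ is the resistance of one edge in series with an infinite binary tree, all edges having independent exponential resistances of mean $1$.*

*(b) Let $q_d(y)=a_d^{-1}\inf\{x:\nu[0,x]\ge y\}$ for some constants $a_d>0$. Suppose that $q_d(y)\to q(y)\in(0,\infty)$ for all $y>0$, and that $\int_1^\infty\sup_d q_d(y)^{-1}dy<\infty$. Then $R/a_d$ converges in law to $Z'+Z''$. Here $Z$ is the resistance of the tree in which, independently at each vertex, the edges to the children have resistances $q(y_1),q(y_2),\dots$ for a unit Poisson process $(y_i)$ on $(0,\infty)$.*

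Part (b) covers $\mu[0,x]\sim x^\alpha$ as $x\downarrow0$, with $0<\alpha<1$; there $a_d=d^{-1/\alpha}$ and $q(y)=y^{1/\alpha}$. It also covers $r_f=e^{\beta U_f}$, with $U_f$ uniform on $[0,1]$ and $\beta/d\to a\in(0,\infty)$; there $a_d=1$ and $q(y)=e^{ay}$.

**Remark.** The closest work on general graphs is that of Nachmias and Peres (2022). They combined Foster's theorem with a local lower bound to show that, for unit resistances, most edges of a regular graph of large degree have effective resistance about $2/d$. We borrow this use of Foster's theorem; a similar count appears in Aldous and Lyons (2007). Kúsz (2026) extended the method to weighted networks in which each edge has a vanishing share of the conductance at a typical vertex. Sylvester (2016) treated Erdős–Rényi graphs from about the connectivity threshold upwards. Makowiec (2024) treated the resistances $e^{\beta U_f}$ on the complete graph for $\beta\ll d/\log d$. In these settings the resistance is governed by the edges at $u$ and $v$, whereas here the whole tree matters.

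For the complete graph, Theorem 3(a) agrees with the description of the young giant component by Ding, Kim, Lubetzky and Peres (2011). See Koval, Peres and Trapman (2026) for resistance estimates in that component, and Croydon (2012) for the critical window. We obtain no rate in Theorem 1. The averaging over $uv$ is necessary, since a regular graph may have a bridge.

The plan of the proof is as follows. We short together a sparse random set of *ghost* vertices, a device familiar from percolation (Aizenman and Barsky (1987)). The resulting resistance is local, and we compare it with that of the trees by sampling random walks (Proposition 1). The main task is to show that the shorting has little effect (Proposition 2). Foster's theorem shows this up to a certain scale of resistances. Above that scale, we show that almost all of the voltage drop occurs before walks from $u$ and $v$ reach a well-conducting percolation cluster.

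## 2. Preliminaries

In Sections 2 and 3 we consider a sequence of pairs $(G,\mu)$ with $\gamma>1$ and $\varepsilon^3d\to\infty$. The word "eventually" and the symbols $O$, $o$ refer to this sequence, and may depend on parameters already fixed. A statement that holds eventually along every such sequence holds whenever $\varepsilon^3d$ is large enough. The letters $C,c$ denote positive absolute constants, and $\delta,\kappa\in(0,1]$.

For standard facts on networks see Lyons and Peres (2016). From Grimmett and Kesten (2001) we use two results on supercritical Galton–Watson trees with finite mean and i.i.d. finite resistances. First, $R(T)<\infty$ a.s. on survival (their Lemma 2). Second, if $s$ is added to every edge resistance, the resistance of the tree tends a.s. to $R(T)$ as $s\downarrow0$ (their Proposition 1).

Write $X\sim_\delta Y$ if $X$ and $Y$ can be coupled so that $\mathbb P(X\not\approx_\delta Y)\le\delta\varepsilon^2$. By gluing couplings, $X\sim_\delta Y\sim_{\delta'}Z$ implies $X\sim_{\delta+\delta'}Z$. For fixed $\varepsilon$ the relation survives weak limits on $[0,\infty]$, because $\{x\approx_\delta y\}$ is closed. Adding $s$ to all resistances and letting $s\downarrow0$, we may therefore **assume that $\mu\{0\}=0$**.

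Independently declare each vertex, of $G$ or of $T$, a ghost with probability
$$h=b\varepsilon^2,\qquad b\in(0,\tfrac12]\text{ fixed}.$$
In $T$, and in any subgraph of $G$,
$$\mathbb P(\text{a given vertex is joined to a ghost by a conducting path})\le C\varepsilon.\tag{2.1}$$
This is trivial if $\gamma\ge2$. Otherwise, the probability in $G$ is at most the root $x\in(0,1)$ of $1-x=(1-h)(1-\gamma x/d)^d$. Taking logarithms gives $x^2/2\le2h+\varepsilon x+4x^2/d$, and (2.1) follows. The tree is treated in the same way.

We also need the bounds
$$\mathbb P(T\text{ has height}\ge i)\le C\varepsilon\quad(i\ge1/\varepsilon),\qquad \mathbb E\min\{|T|,M\}\le C\varepsilon M\quad(M\ge2/\varepsilon^2).\tag{2.2}$$
For $\gamma\le2$, the first follows from the recursion $p_{i+1}=1-e^{-\gamma p_i}\le(1+\varepsilon)p_i-cp_i^2$. The second is (2.1) with $h=1/M$.

Let $R_0$ be the resistance between $u$ and $v$ in $G-uv$. Let $R^h\le R_0$ be the same resistance after all ghosts have been identified. Define
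$$\varphi(x)=\int\frac{x}{x+r}\,\nu(dr),\qquad\varphi(\infty)=\gamma.$$
This function is concave and increases strictly and continuously from $0$ to $\gamma$.

**Lemma 1.** *We have $\mathbb E[\varphi(R_0)-\varphi(R^h)]\le Ch\varepsilon$. For every $\delta$, eventually $R\sim_\delta R_0$.*

*Proof.* By Foster's (1949) theorem, the sum of $R_{\rm eff}(f)/r_f$ over the conducting edges of a finite network equals the number of vertices minus the number of components. The term for a conducting edge $uv$ is $R_0/(R_0+r_{uv})$, and $R_0$ is independent of $r_{uv}$. If $G$ has $n$ vertices, the sum therefore has mean $\frac n2\mathbb E\varphi(R_0)$. In particular $\mathbb E\varphi(R_0)\le2$.

Identifying the ghosts lowers the sum by the number of ghosts minus the number of components containing one. This is at most the number of ghosts joined to another ghost, whose mean is at most $Cnh\varepsilon$ by (2.1). The first claim follows.

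Finally, $R<e^{-\delta}R_0$ requires $r_{uv}<\infty$ and $R_0/(R_0+r_{uv})>1-e^{-\delta}$. By Markov's inequality this has probability $O(1/d)=o(\varepsilon^2)$. ∎

From now on the edge $uv$ is deleted. Let $\rho_h$ be the resistance in $T$ from the root to the ghosts and infinity, and let $S_h$ be the sum of two independent copies of $\rho_h$. For each fixed depth, the probability of a ghost within that depth tends to $0$ with $h$. Hence $\rho_h\to R(T)$ in law as $h\downarrow0$.

For $\eta\in(0,\frac14]$ define two scales $t_1<t_2$ by
$$\varphi(t_1)=1+\eta\varepsilon,\qquad\varphi(t_2)=1+2\eta\varepsilon.\tag{2.3}$$

**Lemma 2.** *If $b\le\eta^2$, then $\mathbb P(\rho_h\le\eta^2t_2)\le C\eta\varepsilon$.*

*Proof.* Put $\tau=\eta^2t_2$, $s=\tau+\rho_h$ and $\beta=\mathbb E[\tau/s]$. Unless the root is a ghost, $1/\rho_h=\sum_i1/(r_i+\rho_{h,i})$, the sum being over its children. In that case
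$$1-\frac\tau s=\frac1{1+\tau/\rho_h}\ge\prod_i\Big(1-\frac{\tau}{\tau+r_i+\rho_{h,i}}\Big).$$
Taking expectations gives $1-\beta\ge(1-h)\exp\{-\mathbb E[\tau\varphi(s)/s]\}$.

If $s>t_2$, then $(\tau/s)(\varphi(s)-\varphi(t_2))$ is at most $\eta^2(\gamma-1)$. It is also at most $2\eta^2$, because $\varphi(s)/s$ decreases. So it is at most $2\eta^2\varepsilon$, and it vanishes when $\rho_h=\infty$. By (2.1),
$$\beta+\tfrac12\beta^2\le-\log(1-\beta)\le2h+(1+2\eta\varepsilon)\beta+C\eta^2\varepsilon^2.$$
Hence $\beta\le C\eta\varepsilon$, and $\mathbb P(\rho_h\le\tau)\le2\beta$. ∎

We next compare explorations of $G$ and of $T$. Suppose that some conducting edges are declared *active*, each edge of $G$ independently with probability $\lambda/d$. Assume $1<\lambda\le\min\{\gamma,L\}$ with $L$ fixed, so that $\lambda-1\le L\varepsilon$. Active edges carry i.i.d. marks, whose law is invariant under reversal of the edge. In $T$, the active edges form a Poisson($\lambda$) tree with the same marks.

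A *search* begins with its root discovered. At each step it *examines* a discovered, unexamined vertex: it learns whether the vertex is a ghost, and discovers, in random order, the active edges from it to undiscovered vertices, with their marks. What it has seen is a marked tree, its *transcript*. Its choices depend only on the transcript so far.

We require that a search stop no later than the examination of its $k$th ghost, with $k$ fixed. It may stop before its first ghost only if no vertex remains to be examined. It *succeeds* if it examines a ghost, and *fails* otherwise.

In $G$ we first search from $u$, with $v$ excluded. We then search from $v$, excluding all vertices discovered by the first search. The pair is *clean* if every active edge at an examined vertex belongs to one of the transcripts.

**Lemma 3.** *The two searches in $G$ can be coupled with the same searches in independent trees $T',T''$ so that, outside an event of probability $o(\varepsilon^2)$, one of the following holds.*

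*(i) All four searches succeed, the transcripts in $G$ equal those in the trees, and the searches in $G$ are clean.*

*(ii) One of the tree searches fails, and the active cluster of one of $u,v$ contains neither a ghost nor the other vertex.*

*Proof.* Let $N$ be the number of vertices examined by a search. Each is a ghost with conditional probability $h$. By (2.1), $h\,\mathbb EN\le k\,\mathbb P(\text{success})\le Ck\varepsilon$, so $\mathbb EN=O(1/\varepsilon)$. The mean number of discovered vertices is therefore $O(1/\varepsilon)$.

Call the set of discovered, unexamined vertices the *frontier*. An examination removes one vertex from it and adds at most $\lambda$ on average. At any step, and at the end, its mean size is thus at most $1+(\lambda-1)\mathbb EN=O(1)$. All these bounds hold for the second search conditionally on the first.

Cleanness can fail only through edges that neither search inspects. Given the searches, each such edge is active with probability $\lambda/d$. These edges are of two kinds.

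An edge of the first kind joins an examined vertex of the first search to $v$, or joins the final frontier of the first search to an examined vertex of the second. Their mean number is $O(1/\varepsilon)$, so one is active with probability $O(1/(\varepsilon d))=o(\varepsilon^2)$. If none is active, a failed search has discovered the whole active cluster of its root.

An edge of the second kind joins a vertex under examination to the current frontier of the same search. Put $M=\sqrt{d/\varepsilon}$, so that $\varepsilon^{-2}\ll M\ll\varepsilon d$. A search discovers more than $M$ vertices with probability $O(1/(\varepsilon M))=o(\varepsilon)$. Its first $M$ steps produce $O(M)$ edges of the second kind on average, so one is active with probability $O(M/d)=o(\varepsilon)$. The probability that one search suffers either mishap and the other succeeds is therefore $o(\varepsilon)\,O(\varepsilon)$.

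It remains to compare the transcripts. Halt each search once it has discovered more than $M$ vertices. A step in $G$ then discovers a Binomial$(d-j,\lambda/d)$ number of vertices, with $j\le2M+1$, while a step in a tree discovers a Poisson($\lambda$) number. The relative entropy of the former law with respect to the latter is at most
$$\frac{\lambda^2}{d}+\frac{\lambda j^2}{d^2}=O\Big(\frac1{\varepsilon d}\Big).$$
To see this, compare first with the Poisson law of the same mean, using that the relative entropy of Bernoulli($p$) with respect to Poisson($p$) is at most $p^2$.

By the chain rule, the laws $P,Q$ of the first transcript in $G$ and in $T'$ have relative entropy $O(1/(\varepsilon^2d))=o(\varepsilon)$. Relative entropy dominates $\int(\sqrt{dP}-\sqrt{dQ})^2$. So, if $E$ is the set of successful transcripts, Cauchy–Schwarz gives
$$\int_E|dP-dQ|\le\{o(\varepsilon)\,(P(E)+Q(E))\}^{1/2}=o(\varepsilon).$$
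The same holds for the second search, uniformly over outcomes of the first with at most $M$ discovered vertices. Each search succeeds with conditional probability $O(\varepsilon)$. The two joint laws, restricted to the event that both searches succeed, therefore differ by $o(\varepsilon^2)$ in total variation. This gives the coupling. ∎

Let $\mathcal C$ be the event that $u$ and $v$ are both joined to ghosts by conducting paths. Eventually
$$\mathbb P(\mathcal C)\le C\varepsilon^2.\tag{2.4}$$
This is trivial if $\gamma\ge2$. Otherwise it follows from (2.1) and Lemma 3, with all conducting edges active. Note that $R_0=R^h$ off $\mathcal C$.

Our random walks cross an edge $f$ at rate $1/r_f$. Let $g_Z(x,y)$ be the mean time that the walk from $x$ spends at $y$ before hitting a set $Z$. The time spent at $x$ is exponential, and its mean $g_Z(x,x)$ is the resistance from $x$ to $Z$ (together with infinity, in $T$). If $u$ and $v$ are both joined to $Z$, their resistance with $Z$ identified is
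$$g_Z(u,u)+g_Z(v,v)-2g_Z(u,v).\tag{2.5}$$

We construct a walk from Poisson clocks of rate $1/r_f$ on the directed edges. A clock runs only while the walk is at the tail of its edge, and the walk crosses the edge when the clock rings. The *local time* at a vertex is the time spent there so far. We use $k$ independent families of clocks, and include them, with the resistances, in the marks.

Since $\gamma$ may be unbounded, we choose the active edges as follows. Fix $\lambda_1\ge2$. If $\gamma\le\lambda_1$, all conducting edges are active and we put $\ell=\infty$. If $\gamma>\lambda_1$, so that $\varepsilon=1$, define $\ell$ by
$$\int(1-e^{-\ell/r})\,\nu(dr)=\lambda_1,$$
and call an edge active if one of its $2k$ clocks rings before time $\ell$. In both cases $\lambda\le2k\lambda_1$.

To *follow* a walk, a search runs it on the transcript, examining each vertex on arrival. In $T$, and in $G$ when the searches are clean, the followed walk is the true walk as long as its local times are below $\ell$.

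**Lemma 4.** *Given $M_1$ and $\kappa$, the following holds for all large $\lambda_1$. If $\gamma>\lambda_1$, then with probability at least $1-\kappa$ the walk on $T$ visits $M_1$ vertices before any local time reaches $\ell$.*

*Proof.* At a newly visited vertex, the number of edges to children whose clock rings before $\ell$ is Poisson($\lambda_1$). If the local time there reaches $\ell$, all these children have been visited. The probability of failure is thus at most $M_1\mathbb P(\text{Poisson}(\lambda_1)\le M_1)$. ∎

## 3. Proof of Theorem 1

**Proposition 1.** *For all fixed $b$ and $\delta$, eventually $R^h\sim_\delta S_h$.*

*Proof.* Let each search follow $k$ walks in turn, each until it hits a ghost. When $\ell<\infty$, every newly visited vertex is a ghost with probability $h=b$. By Lemma 4 we can then choose $\lambda_1$ so that, with probability at least $1-\kappa$, all $2k$ walks on the trees hit ghosts before any local time reaches $\ell$. This excludes case (ii) of Lemma 3. When $\ell=\infty$, case (ii) gives $R^h=S_h=\infty$.

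So, outside an event of probability $(\kappa+o(1))\varepsilon^2$, either $R^h=S_h=\infty$, or the true walks in $G$ agree with those on the trees until they hit ghosts. In the latter case none of the $k$ walks from $u$ visits $v$.

Let $g$ be the Green function in $G$ killed at the ghosts. Given the network and the ghosts, the average time spent at the root by $k$ walks is within a factor $e^{\delta/4}$ of its mean, except with probability $C/(\delta^2k)$. If the walk from $u$ hits $v$ before the ghosts with probability more than $\delta/8$, then all $k$ walks miss $v$ with probability at most $(1-\delta/8)^k$.

These exceptions matter only on $\mathcal C$, or when both trees contain ghosts. By (2.1) and (2.4), they have probability at most $\kappa\varepsilon^2$ if $k$ is large. Outside them,
$$g(u,u)+g(v,v)\approx_{\delta/2}S_h,\qquad g(u,v)\le\tfrac\delta8\,g(v,v).$$
Now (2.5) gives $R^h\approx_\delta S_h$. Take $\kappa=\delta/3$. ∎

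**Proposition 2.** *For every $\delta$ there is a $b_0=b_0(\delta)$ such that, for each $b\le b_0$, eventually*
$$\mathbb P(R_0>e^\delta R^h)\le\delta\varepsilon^2.$$

We prepare for the proof with three lemmas. Fix $\eta$, and write $t=t_1$ and $\lambda_*=1+\eta\varepsilon$. Independently *keep* each edge $f$ with probability $t/(t+r_f)$. By (2.3), the kept edges form a bond percolation $\omega$ with parameter $\lambda_*/d$. Let $R_\omega$ denote effective resistance in $\omega$ with unit resistances, and set
$$\mathcal B=\{u\text{ and }v\text{ are both joined to ghosts in }\omega,\ R_\omega(u,v)>A/\varepsilon\}.$$

**Lemma 5.** *Given $\eta$ and $\kappa$, there are $b$ and $A$ such that eventually $\mathbb P(\mathcal B)\le C\kappa\varepsilon^2$.*

*Proof.* Let $a_i$ be the probability that a Poisson($\lambda_*$) tree has a ghost at depth less than $i$. Then $a_0=0$ and $a_{i+1}=\psi(a_i)$, where $\psi(a)=1-(1-h)e^{-\lambda_*a}$. The limit $\alpha$ of the $a_i$ lies in $[\eta\varepsilon/2,C\varepsilon]$.

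The function $\psi(a)-a$ equals $h$ at $0$, vanishes at $\alpha$, and has second derivative at most $-2c$ in between. Therefore
$$\psi(a)-a\ge(1-a/\alpha)(h+c\alpha a),\qquad0\le a\le\alpha.$$
While $a_i\le(1-\kappa)\alpha$, each step multiplies $h+c\alpha a_i$ by at least $1+c\kappa\alpha$. This quantity starts at $b\varepsilon^2$ and never exceeds $C\varepsilon^2$. Hence $a_D\ge(1-\kappa)\alpha$ for
$$D=\lceil C(\kappa\eta\varepsilon)^{-1}\log(C/b)\rceil.$$

Apply Lemma 3, with the kept edges active, to breadth-first searches stopped at the first ghost. Outside an event of probability $2\kappa\alpha^2+o(\varepsilon^2)$, on $\mathcal B$ both $u$ and $v$ lie within distance $D$ of a ghost. Then $R^h_\omega\le2D$, where $R_\omega^h$ is the value of $R_\omega(u,v)$ with the ghosts identified.

The proof of Lemma 1, applied to $\omega$, gives
$$\mathbb E\Big[\frac1{1+R_\omega^h}-\frac1{1+R_\omega(u,v)}\Big]\le Ch\varepsilon.$$
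Consequently
$$\mathbb P\big(R_\omega^h\le2D,\ R_\omega(u,v)>4D+1\big)\le Ch\varepsilon D\le C\varepsilon^2\,\frac{b\log(C/b)}{\kappa\eta}.$$
Choose $b$ so that this is at most $\kappa\varepsilon^2$, and then $A$ so that $A/\varepsilon\ge4D+1$. ∎

Let $W$ be the union of the $\omega$-clusters that contain a ghost. Run walks from $u$ and from $v$ on the original network $G-uv$. Let $x$ and $y$ be their first positions in $W$; these exist a.s. on $\mathcal C$. The vertices $x,y$ need not be adjacent, so Foster's theorem does not apply to them directly. We reduce to Lemma 5 by modifying $\omega$.

**Lemma 6.** *Given $\eta$ and $\kappa$, there are $b$ and $A$ such that eventually*
$$\mathbb P\big(\mathcal C,\ R_\omega(x,y)>A/\varepsilon\big)\le C\kappa\varepsilon^2.$$

*Proof.* We first make two estimates on $T$. It is important that they do not depend on $b$.

Each time the walk enters a new kept cluster, that cluster is a fresh Poisson($\lambda_*$) tree. It is infinite with probability $\theta_*\ge\eta\varepsilon/2$, in which case it lies in $W$. Also
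$$\mathbb E[\text{size};\ \text{finite}]=\frac{1-\theta_*}{1-\lambda_*(1-\theta_*)}\le\frac2{\theta_*},$$
since $\lambda_*(1-\theta_*)=-(1-\theta_*)\log(1-\theta_*)/\theta_*\le1-\theta_*/2$.

The walk enters an infinite cluster with probability at most $\theta$. So the mean number of clusters entered, up to and including the first infinite one, is at most $\theta/\theta_*$. The number $N_0$ of vertices visited before entering $W$ thus has mean at most $2\theta/\theta_*^2\le16/(\eta^2\varepsilon)$. With $M_0=\lceil16/(\kappa\eta^2\varepsilon^2)\rceil$ we get
$$\mathbb P(N_0\ge M_0)\le\kappa\varepsilon.\tag{3.1}$$

Let $i\ge1/\varepsilon$. The subtree of a newly visited vertex is a fresh copy of $T$. By (2.2), the mean number of vertices among the first $M_0$ visited whose subtree has height at least $i$ is at most $C\varepsilon^2M_0$. If one of the first $M_0$ visited vertices has depth at least $2i$, there are at least $i$ such vertices. Taking $m=2i$ with $i=\lceil C\varepsilon M_0/\kappa\rceil$, we obtain
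$$\mathbb P(\text{one of the first }M_0\text{ visited vertices has depth}\ge m)\le\kappa\varepsilon.\tag{3.2}$$

Choose $\lambda_1$ by Lemma 4, with $M_1$ exceeding the value of $M_0$ at $\varepsilon=1$. Define active edges as in Section 2, with $k=1$, and declare all kept edges active as well. Either $\lambda\le1+\varepsilon$, or $\varepsilon=1$ and $\lambda\le2\lambda_1+2$. Since $m\varepsilon$ is bounded in terms of $\eta$ and $\kappa$,
$$\lambda^{2m}\le\Lambda,\qquad\text{where }\Lambda\text{ depends only on }\eta,\kappa.\tag{3.3}$$
Take $b$ and $A$ from Lemma 5, with $\kappa/\Lambda$ in place of $\kappa$.

Now use the following search. It follows the walk, but whenever the walk is in a new kept cluster, it first examines the vertices of that cluster one by one. It stops at the first ghost.

Apply Lemma 3. If $\ell=\infty$, case (ii) excludes $\mathcal C$. If $\ell<\infty$, then (3.1) and Lemma 4 exclude case (ii) outside an event of probability $C\kappa=C\kappa\varepsilon^2$. In case (i), the events in (3.1) and (3.2) for one tree must be accompanied by success in the other, which has probability at most $C\varepsilon$. So, on $\mathcal C$ and outside an event of probability $C\kappa\varepsilon^2$, the searches in $G$ are clean, they follow the true walks, and $x,y$ have depth at most $m$ in the transcripts.

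A *chain* from $u$ is a sequence of distinct $\omega$-clusters $H_0\ni u,H_1,\dots,H_j$, of which only the last contains a ghost, together with a set $I$ of $j$ edges joining consecutive clusters. Its *end* is the vertex at which it enters $H_j$, or $u$ if $j=0$. Call a pair $(I,I')$ *bad* if these are the edge sets of chains from $u$ and from $v$ such that

- no ghost-free cluster belongs to both chains;
- the ends are within distance $m$ of $u$ in $\omega\cup I$, and of $v$ in $\omega\cup I'$, respectively;
- the ends are at $R_\omega$-resistance greater than $A/\varepsilon$.

If $R_\omega(x,y)>A/\varepsilon$, the paths to $x$ and $y$ in the two transcripts give a bad pair all of whose edges are active. It suffices to bound the probability that such a pair exists.

Let $(I,I')$ be bad, and put $\omega^+=\omega\cup I\cup I'$. The sets $I,I',\omega$ are disjoint. In $\omega^+$, the ghost-free part of each chain is attached to the rest of the configuration only at the end of that chain. This has two consequences. First, $R_{\omega^+}(u,v)$ is at least the $R_\omega$-resistance between the ends, so $\omega^+\in\mathcal B$. Second, $I\subset P_u(\omega^+)$ and $I'\subset P_v(\omega^+)$. Here $P_z$ is the set of edges that separate $z$ from the ghosts and have both endpoints within distance $m$ of $z$. On $\mathcal B$ we have $|P_u|,|P_v|\le m$, because these edges lie among the first $m$ of any shortest path to the ghosts.

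Fix $I,I'$ and put $s=|I|+|I'|$. Given $\omega$, these $s$ unkept edges are all active with probability $\{(\lambda-\lambda_*)/(d-\lambda_*)\}^s$. The map $\omega\mapsto\omega^+$ is injective and multiplies probabilities by $\{\lambda_*/(d-\lambda_*)\}^s$. Summing over $I$ and $I'$, the probability of an active bad pair is at most
$$\mathbb E\bigg[1_{\mathcal B}\sum_{I\subset P_u,\ I'\subset P_v}\Big(\frac{\lambda-\lambda_*}{\lambda_*}\Big)^{|I|+|I'|}\bigg]\le\Big(\frac\lambda{\lambda_*}\Big)^{2m}\mathbb P(\mathcal B).$$
By (3.3) and the choice of $b$ and $A$, this is at most $C\kappa\varepsilon^2$. ∎

**Lemma 7.** *Given $\eta$ and $\delta$, there are $b$ and $A_1\ge1$ such that eventually*
$$\mathbb P\big(R_0>A_1t,\ R_0>e^\delta R^h\big)\le\tfrac13\delta\varepsilon^2.$$

*Proof.* Take $b,A$ from Lemma 6, for a $\kappa$ to be chosen. Let $V$ be the voltage with $V(u)=1$ and $V(v)=0$. Then $0\le V\le1$, and the energy of $V$ is $1/R_0$. (If $R_0=\infty$, take for $V$ the indicator of the conducting cluster of $u$.) Let $E$ denote expectation over the walks alone. On $\mathcal C$, Dynkin's formula gives
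$$E\,V(x)=1-\frac{g_W(u,u)-g_W(u,v)}{R_0},\qquad E\,V(y)=\frac{g_W(v,v)-g_W(v,u)}{R_0}.$$
Since $W$ contains the ghosts, (2.5) and monotonicity give $E[V(x)-V(y)]\ge1-R^h/R_0$.

If $R_0>e^\delta R^h$, then $\mathcal C$ holds and this mean is at least $\delta/2$. Hence $V(x)-V(y)\ge\delta/4$ with conditional probability at least $\delta/4$. The probability in the lemma is therefore at most
$$\frac4\delta\,\mathbb P\big(\mathcal C,\ R_0>A_1t,\ V(x)-V(y)\ge\delta/4\big).\tag{3.4}$$

Give each kept edge the new resistance $\tilde r_f=r_ft/(r_f+t)$, and delete the other edges. As in graph sparsification (see Spielman and Srivastava (2011)), each conductance is unchanged in conditional mean. So, given the original resistances and the ghosts, the energy $\widetilde{\mathcal E}(V)$ of $V$ in the new network has mean $1/R_0$.

The mean of $\tilde r_f$, given that $f$ is kept, is
$$\frac t{\lambda_*}\int\frac t{t+r}\cdot\frac r{t+r}\,\nu(dr)\le\frac t{\lambda_*}\min\{\lambda_*,\gamma-\lambda_*\}\le t\varepsilon.$$
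Condition on $\omega$, the ghosts, and the resistances and clocks of all edges except the kept edges inside $W$. This determines $\mathcal C$, $x$ and $y$, and leaves the remaining $\tilde r_f$ i.i.d. Use the unit current flow for $R_\omega(x,y)$, which is supported in $W$, as a test flow. It shows that the new effective resistance $\widetilde R(x,y)$ has conditional mean at most $t\varepsilon R_\omega(x,y)$.

By Markov's inequality, (2.4) and Lemma 6, on $\mathcal C$ and outside an event of probability $C\kappa\varepsilon^2$,
$$|V(x)-V(y)|^2\le\widetilde R(x,y)\,\widetilde{\mathcal E}(V)\le\frac{At}\kappa\cdot\frac1{\kappa R_0}.$$
With $A_1=\max\{1,16A/(\kappa\delta)^2\}$, the right side is less than $\delta^2/16$ when $R_0>A_1t$. Thus (3.4) is at most $C\kappa\varepsilon^2/\delta$. Take $\kappa$ to be a small multiple of $\delta^2$. ∎

*Proof of Proposition 2.* By Proposition 1 and Lemma 2, for each $b\le\eta^2$ we have eventually
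$$\mathbb P(R^h\le\eta^2t_2/3)\le C\eta^2\varepsilon^2.$$
Fix $\eta$ so that this is at most $\delta\varepsilon^2/3$, and take $A_1$ from Lemma 7. That lemma remains true when $b$ is decreased, since removing ghosts increases $R^h$. It remains to bound the probability that
$$\eta^2t_2/3<R^h,\qquad e^\delta R^h<R_0\le A_1t_1.\tag{3.5}$$

By concavity and (2.3), $\varphi'(t_1)\ge\eta\varepsilon/t_2$. Since $\varphi'(s)=\int r(s+r)^{-2}\nu(dr)$, we have $\varphi'(s)\ge\varphi'(t_1)/A_1^2$ for $s\le A_1t_1$. On the event (3.5), therefore,
$$\varphi(R_0)-\varphi(R^h)\ge\frac{\delta\eta^2t_2}3\cdot\frac{\eta\varepsilon}{A_1^2t_2}=\frac{\delta\eta^3\varepsilon}{3A_1^2}.$$
By Lemma 1, (3.5) has probability at most $CA_1^2b\varepsilon^2/(\delta\eta^3)$. This is at most $\delta\varepsilon^2/3$ for small $b$. ∎

*Proof of Theorem 1.* Lemma 1 and Propositions 1 and 2 show that for each $b\le b_0(\delta)$ there is a $K(\delta,b)$ such that
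$$R\sim_{3\delta}S_{b\varepsilon^2}\qquad\text{whenever }\varepsilon^3d\ge K(\delta,b).\tag{3.6}$$
The law of $S_{b\varepsilon^2}$ depends only on $\nu$ and $b$. Any given $\nu$ can be realized on a complete graph of arbitrarily large degree. Applying (3.6) on such a graph, with both $b_0$ and $b$, gives
$$S_{b_0\varepsilon^2}\sim_{6\delta}S_{b\varepsilon^2}\qquad\text{for all }b\le b_0.$$
Letting $b\downarrow0$, we find that $S_{b_0\varepsilon^2}\sim_{6\delta}R'+R''$. Now apply (3.6) to $G$, with $b=b_0$. It gives $R\sim_{9\delta}R'+R''$ whenever $\varepsilon^3d\ge K(\delta,b_0)$. Since $\delta$ is arbitrary, the theorem follows. ∎

*Proof of Corollary 1.* Fix a small $\zeta>0$. If $\gamma\ge1+\zeta$, apply Theorem 1. The probabilities $\mathbb P(R<\infty)$ and $\mathbb P(R'+R''<\infty)$ depend on $\mu$ only through $\gamma$, and increase with it. So for $\gamma<1+\zeta$ and large $d$, both are at most $5\zeta^2$, by Theorem 1 at $\gamma=1+\zeta$. Any coupling then suffices. ∎

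## 4. Proofs of Theorems 2 and 3

Given that $T$ survives, its vertices with infinite lines of descent form a Galton–Watson tree, the *backbone*. Its offspring law is Poisson($\gamma\theta$) conditioned to be positive. A backbone vertex has more than one backbone child with probability $\pi=1-\gamma(1-\theta)$, and $\pi\sim\varepsilon$ as $\varepsilon\to0$.

*Proof of Theorem 2.* Put $k=\lfloor ad^{1/3}\rfloor$, with $a$ small. In percolation with parameter $1/d<\gamma/d$, let $N$ count the open paths from $u$ to $v$ with at most $k$ edges. Then $\mathbb EN\ge k/(2d)$ for large $d$.

Condition on one such path being open. Any other is determined by its ordered list of excursions away from this path. There are at most $(k+1)^2$ choices for the ends of an excursion. For given ends, the mean number of open excursions with at most $k$ edges is at most $k/d$. The conditional mean of $N$ is therefore at most $\sum_{s\ge0}\{(k+1)^2k/d\}^s\le2$. By the second moment method,
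$$\mathbb P(R\le k)\ge k/(4d).$$

On the other hand, $R(T)\le2k$ requires the backbone to branch at depth at most $2k$. Hence
$$\mathbb P(R'+R''\le2k)\le\{\theta(2k+1)\pi\}^2\le Ck^2\varepsilon^4.$$
For small $a$, the first probability exceeds the second by at least $ad^{-2/3}/8$, which is of order $\varepsilon^2$. This contradicts (1.2) when $\delta$ is small. ∎

For Theorem 3 we need a continuity property of tree resistances. Consider networks $T_1,T_2,\dots,T_\infty$ on the tree of finite sequences of positive integers, an absent edge having infinite resistance. Suppose that the resistances of the edges from a vertex to its children, taken jointly in all the networks, are i.i.d. over vertices. Write $R_k$ for the resistance from the root to level $k$. Let $D_k$ be the infimum of the resistances of paths from the root to level $k$ in $T_\infty$.

**Lemma 8.** *Suppose that a.s. each edge resistance converges as $j\to\infty$, that $R_k(T_j)\to R_k(T_\infty)$ for each $k$, and that $D_k\to\infty$. Suppose also that $\limsup_j\mathbb P(R(T_j)>B)\to0$ as $B\to\infty$. Then $R(T_j)\to R(T_\infty)$ in probability.*

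*Proof.* Clearly $\liminf R(T_j)\ge R(T_\infty)$, so $R(T_\infty)$ is a.s. finite. Given $\kappa<1$, choose $B$ with $\mathbb P(R(T_j)>B)\le\kappa^2$ for large $j$.

Using only the first $k$ levels of $T_\infty$, choose an outward unit flow $J$ from the root to finitely many vertices of level $k$, with energy at most $R(T_\infty)+\kappa$. Every edge on the path to such a vertex $z$ carries at least $J(z)$. Hence $J(z)^2D_k\le R(T_\infty)+\kappa$.

In $T_j$, discard the flow to those $z$ whose subtrees have resistance greater than $B$. With probability at least $1-\kappa$, the amount discarded is at most $\kappa$. Continue the rest to infinity and renormalize. This gives
$$R(T_j)\le(1-\kappa)^{-2}\Big\{\text{energy of }J\text{ in }T_j+B\max_zJ(z)\Big\}.$$
Let $j\to\infty$, then $k\to\infty$, then $\kappa\to0$. ∎

*Proof of Theorem 3.* By Theorem 1, it suffices to find the limit of the rescaled $R(T)$ given survival.

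(a) Discard the vertices off the backbone, which carry no current, and replace each unbranched path by one edge. The result is an initial edge in series with a Galton–Watson tree. The offspring law of this tree is Poisson($\gamma\theta$) conditioned to be at least $2$, which converges to the point mass at $2$.

Each edge of the new tree is a sum of a geometric number, of mean $1/\pi$, of variables with law $F$. After multiplication by $\pi/\bar r$, these resistances have mean $1$ and converge in law to the exponential distribution. The initial edge has the same limit. By Skorokhod's representation we may take all these convergences to be almost sure.

The flow that splits equally along a binary subtree has mean energy $1$, which gives tightness. In the limiting tree $\mathbb Ee^{-2D_k}\le(2/3)^k$, so $D_k\to\infty$. Lemma 8 now applies, and $\pi\sim\varepsilon$.

(b) Here $\gamma\to\infty$, so $\varepsilon=1$ eventually and $\theta\to1$. Realize the rescaled trees by giving the edges from each vertex to its children the resistances $q_d(y_i)$, with the same Poisson process for all $d$. The edge resistances converge. So does $R_k$, by induction on $k$ and dominated convergence, since $\sum_{y_i>1}\sup_dq_d(y_i)^{-1}<\infty$ a.s.

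For any $y$, the edges with $y_i\le y$ form a Poisson($y$) tree whose resistances are at most $2q(y)$ for large $d$. This tree has finite resistance with a probability that tends to $1$ as $y\to\infty$, which gives tightness. Finally,
$$\mathbb Ee^{-sD_k}\le\Big(\int_0^\infty e^{-sq(y)}dy\Big)^k,$$
and the integral is less than $1$ for large $s$. Hence $D_k\to\infty$, and Lemma 8 applies. ∎

## References

Aizenman, M. and Barsky, D. J. (1987). Sharpness of the phase transition in percolation models. *Comm. Math. Phys.* 108.

Aldous, D. and Lyons, R. (2007). Processes on unimodular random networks. *Electron. J. Probab.* 12.

Croydon, D. A. (2012). Scaling limit for the random walk on the largest connected component of the critical random graph. arXiv:1210.5865.

Ding, J., Kim, J. H., Lubetzky, E. and Peres, Y. (2011). Anatomy of a young giant component in the random graph. *Random Structures Algorithms* 39.

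Foster, R. M. (1949). The average impedance of an electrical network. In *Reissner Anniversary Volume*.

Grimmett, G. and Kesten, H. (1984). Random electrical networks on complete graphs. *J. London Math. Soc.* 30, 171–192.

Grimmett, G. and Kesten, H. (2001). Random electrical networks on complete graphs II: Proofs. arXiv:math/0107068.

Koval, V., Peres, Y. and Trapman, P. (2026). Meeting and coalescence times for random walks in the largest component of the Erdős–Rényi random graph. arXiv:2607.13183.

Kúsz, Á. (2026). The local limit of weighted spanning trees on balanced networks. arXiv:2512.25001.

Lyons, R. and Peres, Y. (2016). *Probability on Trees and Networks*. Cambridge University Press.

Makowiec, L. (2024). Local limits of random spanning trees in random environment. arXiv:2410.16836.

Nachmias, A. and Peres, Y. (2022). The local limit of uniform spanning trees. *Probab. Theory Related Fields* 182; arXiv:2011.08833.

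Spielman, D. A. and Srivastava, N. (2011). Graph sparsification by effective resistances. *SIAM J. Comput.* 40.

Sylvester, J. (2016). Random walk hitting times and effective resistance in sparsely connected Erdős–Rényi random graphs. arXiv:1612.00731.
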